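\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The Overhang Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
What is the largest overhang of a balanced stack of $n$ identical blocks? It is known to lie between about $0.57n^{1/3}$ and $4.5n^{1/3}$ for large $n$. We prove that it is $(c+o(1))n^{1/3}$, where the constant $c\approx1.23$ is given by an explicit differential equation. This answers a question of Paterson, Peres, Thorup, Winkler and Zwick. We also replace their bound $6n^{1/3}$, valid for every $n$, by $1.32n^{1/3}$.
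\end{abstract}

\section{Introduction}

A stack of identical blocks can lean arbitrarily far over the edge of a table. The classical example is the harmonic stack, which has one block in each level and reaches about $\frac12\ln n$ with $n$ blocks of unit length. Coffin \cite{C23} asked for the largest possible overhang in 1923. Ainley \cite{A79} and Hall \cite{H05} improved on harmonic stacks by using some of the blocks as counterweights, but the known overhangs remained logarithmic.

The right order of magnitude was found in two papers. Paterson and Zwick \cite{PZ} built parabolic stacks with overhang about $(3n/16)^{1/3}\approx0.57n^{1/3}$. Paterson, Peres, Thorup, Winkler and Zwick \cite{PPTWZ} then proved that no balanced stack reaches beyond $6n^{1/3}$.

\subsection{What is the constant?}

It is noted in \cite{PPTWZ} that the argument there gives $4.5n^{1/3}$ for large $n$. On the other side, the computations of Paterson and Zwick with ``oil-lamp'' stacks suggest that at least $1.02n^{1/3}$ can be reached. The paper \cite{PPTWZ} ends by asking for a constant $c$ such that the maximum overhang is asymptotic to $cn^{1/3}$.

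Later work has treated related mass movement problems on graphs \cite{FPR}, blocks of different sizes \cite{GS}, and optimal stacks for small $n$ \cite{ZZC}. To our knowledge the bounds above have not been improved, and $c$ was not known to exist.

\subsection{Our result}

We prove that $c$ exists and we determine it. Its value is about $1.23$. We also give a short proof that the overhang is at most $(9n/4)^{1/3}<1.32n^{1/3}$ for every $n$. The same short argument settles a conjecture of \cite{PPTWZ} on weightless blocks.

The proof in \cite{PPTWZ} follows the forces up through the stack. We follow a virtual displacement down through it. This is the dual of the linear program for balance described in \cite{PZ}, and our basic operation is the adjoint of the \emph{extreme move} of \cite{PPTWZ}. It leads to a variational problem for a single convex function, whose solution also tells us how to build the stacks.

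\subsection{Contents}

Section~\ref{sec:model} recalls the model and states the results. Section~\ref{sec:gaps} explains informally how the earlier constructions can be improved. Section~\ref{sec:chord} introduces the variational problem and proves the upper bounds. We solve the problem in Section~\ref{sec:least} and construct matching stacks in Section~\ref{sec:build}. Section~\ref{sec:concl} contains some remarks and open problems.

\section{The Model}\label{sec:model}

\subsection{Stacks, forces and balance}

We use the two-dimensional model of \cite{PZ,PPTWZ}. Blocks are identical, homogeneous, frictionless rectangles of unit length and unit weight. They are placed horizontally and have disjoint interiors. The table is the quadrant $x,y\le0$. When a block rests on another block or on the table, it may receive upward forces at finitely many points of the contact interval, and it returns equal downward forces.

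A stack is \emph{balanced} if these forces can be chosen so that the net force and net moment on each block, its own weight included, are zero. The \emph{overhang} of a stack is the largest $x$-coordinate of a point in it. We let $D(n)$ be the supremum of the overhangs of balanced stacks of $n$ blocks. It is nondecreasing, since spare blocks can be left on the table.

\subsection{The overhang constant}

Consider the differential equation
\begin{equation}\label{eq:ode}
\frac{d\beta}{dz}=\frac{m}{2-m},\qquad
m=\frac{\int_0^1(\beta+s)^{2/3}(z+\beta+s)^{-3/2}\,ds}{\int_0^1(\beta+s)^{-1/3}(z+\beta+s)^{-1/2}\,ds}.
\end{equation}
We shall see that it has exactly one positive solution $\beta(z)$ on $(0,\infty)$ with $\beta(0+)=0$, and that the limit
\[
K=\lim_{z\to\infty}\beta(z)^2/z
\]
exists. Our main result is the following.

\begin{theorem}\label{T-main}
$D(n)=(c+o(1))\,n^{1/3}$, where $c=(9K/2)^{1/3}$. Moreover, $1.21<c<1.25$.
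\end{theorem}

Numerical integration of \eqref{eq:ode} gives $K\approx0.413$ and $c\approx1.23$. These two approximations are not certified, and no proof uses them.

\begin{theorem}\label{T-all}
$D(n)\le(9n/4)^{1/3}$ for every $n\ge1$.
\end{theorem}

\section{Walls with gaps}\label{sec:gaps}

This section is motivation only. The parabolic and oil-lamp stacks are brick walls in which neighboring blocks touch. Suppose instead that every row has gaps of length $g$, with each block centered over a gap of the row below. Let the wall carry a load $\rho$ per unit length. A block can then receive the force $\rho(1+g)$ at two points $g$ apart and pass it on at its two ends. This raises the second moment of the forces by $\rho(1+g)(1-g^2)/4$. The gain is $\rho/4$ when $g=0$, and it is largest when $g=\frac13$, where it equals $8\rho/27$.

If such blocks are laid at rate $b(x,t)$ per unit length, the load should therefore evolve by
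\[
\partial_t\rho=\tfrac4{27}\,\partial_x^2(\rho b)-b .
\]
The last term is the weight of the blocks. The rate $b$ may be chosen freely, because a part of the wall that has to wait can be replaced by a few widely spaced columns. We shall find the best choice of $b$ and show that no arrangement of blocks does asymptotically better.

\section{Chord moves}\label{sec:chord}

\subsection{From overhang to chord moves}

\begin{definition}[Chord moves]
The \emph{chord move} on an interval replaces a convex function $g$, on that interval, by the affine function with the same values at the endpoints. The \emph{height} of the move is the value of the new function at the center of the interval.
\end{definition}

The new function is convex and is at least $g$. It is nondecreasing if $g$ is.

\begin{lemma}\label{L-work}
List the blocks of a balanced $n$-block stack from top to bottom. Let $g_0\ge0$ be convex and nondecreasing. Obtain $g_j$ from $g_{j-1}$ by the chord move on the horizontal projection of the $j$th block, and let $W_j$ be the height of this move. Then $\sum_{j=1}^nW_j\le n\,g_n(0)$.
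\end{lemma}

\begin{proof}
Let $F_j$ be the measure on the line formed by the upward forces that the first $j$ blocks receive from the other blocks and the table. The signed measure $F_j-F_{j-1}$ is supported on the projection of block $j$. By equilibrium it has the same total and moment as a unit mass at the center of that block. Since $g_j$ is affine there,
\[
\int g_j\,dF_j=W_j+\int g_j\,dF_{j-1}\ge W_j+\int g_{j-1}\,dF_{j-1}.
\]
Finally, $F_0=0$, while $F_n$ has total $n$ and is supported on $(-\infty,0]$.
\end{proof}

\subsection{A bound for every $n$}

For a convex function $g\ge0$ that tends to $0$ at $-\infty$, and an interval $I$, let
\[
\Phi_I(g)=\int_I\frac{g^3}{g'^2}\,dx ,
\]
where the integrand is $0$ wherever $g=0$. If $w=g^{-1/2}$, the integrand is $1/(4w'^2)$. Hence, when $g(x)>0$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Phi_{[x,y]}(g)\ge\frac{(y-x)^3}{4\,(g(x)^{-1/2}-g(y)^{-1/2})^2}\ge\frac{g(x)(y-x)^3}4 .
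\end{equation}

\begin{lemma}\label{L-phi}
A chord move of height $W$ on a unit interval $I$ increases $\Phi_I$ by at most $\frac9{16}W$.
\end{lemma}

\begin{proof}
Let $A\le B$ be the values at the endpoints. We may assume that $B>0$, and then by homogeneity that $B-A=1$. After the move, $4\Phi_I=B^4-A^4=(A+B)(A^2+B^2)$. Before it, $4\Phi_I\ge AB(\sqrt A+\sqrt B)^2$ by \eqref{eq:jensen}. The difference is at most
\[
(B^{3/2}-A^{3/2})^2=\frac94\Big(\int_A^B\sqrt x\,dx\Big)^2\le\frac94\cdot\frac{A+B}2=\frac94W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-all}]
Let the overhang be $d>0$. Apply Lemma~\ref{L-work} with $g_0(x)=(x-d+\eta)_+/\eta$, where $0<\eta\le1$. The rightmost block has $W_j\ge\frac12$, so $ng_n(0)\ge\frac12$. Also $\Phi_{(-\infty,d]}(g_0)=\eta^3/4$. By \eqref{eq:jensen} and Lemma~\ref{L-phi}, every $x<d$ satisfies
\begin{equation}\label{eq:apriori}
g_n(x)(d-x)^3\le\eta^3+\tfrac94\sum_jW_j\le\big(2\eta^3+\tfrac94\big)\,n\,g_n(0).
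\end{equation}
Take $x=0$, divide by $g_n(0)$, and let $\eta\to0$.
\end{proof}

Weightless blocks are modeled in \cite{PPTWZ} by \emph{moves}. A move rearranges a nonnegative mass distribution within a unit interval and preserves its total and its moment. The bound $O(n^{1/3}\log n)$ is proved there for the following problem. The bound below is conjectured there, and is reported to match an example of H{\aa}stad.

\begin{theorem}\label{T-weightless}
Start with mass at most $n$ on $(-\infty,0]$ and none elsewhere. If $n$ moves bring mass at least $1$ into $[d,\infty)$, where $d\ge1$, then $(d-1)^3\le\frac n3\ln^2(1+nd)$. Thus $d=O(n^{1/3}\log^{2/3}n)$.
\end{theorem}

\begin{proof}
Apply chord moves to $g_0(x)=(x-d+1)_+$ on the intervals of the moves, in reverse order. As in Lemma~\ref{L-work}, we get $ng_n(0)\ge1$. Write $h_j=g_j/g_j'$, with $h_j=0$ where $g_j=0$. In the normalization of Lemma~\ref{L-phi}, the integral of $h_j^2$ over the $j$th interval is $AB+\frac13$. That of $h_{j-1}^2$ is at least $1/\ln^2(B/A)\ge AB$. So each move adds at most $\frac13$.

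All slopes are at most $1$, so $h_n\ge h_0$ everywhere, and hence $\int_0^{d-1}h_n^2\le n/3$. For the same reason $\int_0^{d-1}1/h_n=\ln(g_n(d-1)/g_n(0))\le\ln(1+nd)$. H\"older's inequality completes the proof.
\end{proof}

\subsection{The cost of a convex function}

Let $\A$ be the set of convex functions $\Lambda:(-\infty,1)\to[0,\infty)$ for which $\|\Lambda\|=\sup_x(1-x)^3\Lambda(x)$ is finite. These functions are nondecreasing. For $q\ge0$ let
\[
E_q(f)=\int\Big(\tfrac12f'^2+\tfrac23\sqrt q\,f^{3/2}\Big)dx .
\]
Differences of such energies are always taken under the integral sign.

\begin{definition}[Cost]
A \emph{test function} for $\Lambda\in\A$ is a locally Lipschitz function $\psi$ with $0\le\psi\le\Lambda$ that equals $\Lambda$ outside a compact subset of $(-\infty,1)$. We set
\[
G_q(\Lambda)=\sup_\psi\big(E_q(\Lambda)-E_q(\psi)\big),\qquad
\cost(\Lambda)=\int_0^\infty G_q(\Lambda)\,\frac{dq}{q^2},
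\]
and $\kappa=\inf\{\cost(\Lambda):\Lambda\in\A,\ \Lambda(0)=1\}$.
\end{definition}

Theorem~\ref{T-main} follows at once from the next three theorems, with $c^3=4/(27\kappa)$.

\begin{theorem}\label{T-upper}
$\liminf_{n\to\infty}n/D(n)^3\ge\frac{27}4\kappa$.
\end{theorem}

\begin{theorem}\label{T-kappa}
The constant $K$ is well defined, $\kappa=8/(243K)$, and $\frac{56}{729}\le\kappa<0.0831$.
\end{theorem}

\begin{theorem}\label{T-lower}
$\limsup_{n\to\infty}n/D(n)^3\le\frac{27}4\kappa$.
\end{theorem}

\subsection{Proof of Theorem~\ref{T-upper}}

Take balanced stacks with $n\to\infty$ blocks and overhang $d=1/\eps$, such that $n\eps^3$ tends to a finite limit $\nu$. Apply Lemma~\ref{L-work} with $g_0(x)=(x-d+1)_+$. Then shrink the $x$-axis by the factor $\eps$ and divide all the functions by $g_n(0)$. The moves now act on intervals of length $\eps$, and
\[
g_0=0\text{ on }(-\infty,1-\eps],\qquad g_n(0)=1,\qquad\sum_jW_j\le n .
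\]
By \eqref{eq:apriori}, $\|g_n\|\le5n\eps^3$. Along a subsequence, $g_n$ therefore converges locally uniformly to some $\Lambda\in\A$ with $\Lambda(0)=1$. We must show that $\cost(\Lambda)\le\frac4{27}\nu$.

Fix a compact interval $X\subset(-\infty,1)$. Let $\chi$ be a Lipschitz function with values in $[0,1]$ and compact support in $(-\infty,1)$ that equals $1$ near $X$. Near the support of $\chi$, all the $g_j$ are uniformly bounded and uniformly Lipschitz. Let $\chi_j$ be the value of $\chi$ at the center of the $j$th interval, and let $\overline W_j$ be the maximum of $g_j$ on that interval. Put
\[
\varphi_j=g_j-g_{j-1},\qquad a_j=\int\varphi_j,\qquad s_j=\tfrac12\int\varphi_j'^2 .
\]

\paragraph{Counting corners.}
Suppose that $g_{j-1}$ has $k_j$ affine pieces in the $j$th interval. Let them have lengths $e_i$, and midpoints $y_i$ measured from the center. Integration by parts gives $a_j=-\sum_ie_iy_i\varphi'_{j,i}$, where $\varphi'_{j,i}$ is the slope of $\varphi_j$ on piece $i$. Also $\sum_ie_iy_i^2=(\eps^3-\sum_ie_i^3)/12$. By the Cauchy--Schwarz inequality,
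\begin{equation}\label{eq:pieces}
a_j^2\le\frac{\eps^3}6\Big(1-\frac1{k_j^2}\Big)s_j\le\frac{\eps^3}6\Big(\frac89+\frac2{27}(k_j-3)\Big)s_j .
\end{equation}
Without the factor $1-k_j^{-2}$, the first inequality is the one between spread and second moment in \cite{PPTWZ}. It is remarked there that a bound on the number of masses improves it.

Give a corner of $g_j$ at $x$ the weight $\chi(x)g_j(x)$. This weight does not change until a move removes the corner. Move $j$ removes $k_j-1$ corners and creates at most two, all of weight $\chi_jW_j+O(\eps)$. The corner of $g_0$ has weight $0$, and at most $2n+1$ corners are ever removed. Hence $\sum_j\chi_jW_j(k_j-3)\le O(\eps n)$. Omitting the moves with $\varphi_j=0$, we get from \eqref{eq:pieces} that
\begin{equation}\label{eq:sum}
\sum_j\chi_j\overline W_j\,a_j^2/s_j\le\tfrac4{27}\nu+o(1).
\end{equation}

\paragraph{Comparing energies.}
Fix $q$, a number $t_0>0$, and a test function $\Lambda-u$ with $u$ supported in $X$. For $t\in[t_0,2t_0]$ let $\psi=g_n-u+t$ and $f_j=\max(g_j,\psi)$. For large $n$ we have $f_0=\psi$, so
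\[
E_q(f_n)-E_q(f_0)=E_q(g_n)-E_q\big(g_n-(u-t)_+\big)\longrightarrow E_q(\Lambda)-E_q\big(\Lambda-(u-t)_+\big).
\]
The function $y=f_j-f_{j-1}\ge0$ vanishes outside the $j$th interval. Where $y>0$, the function $f_j=g_j$ has constant slope. Thus $\int f_j'y'=0$, and
\begin{equation}\label{eq:step}
E_q(f_j)-E_q(f_{j-1})\le\sqrt{q\overline W_j}\int y-\tfrac12\int y'^2 .
\end{equation}
If the interval misses $X$, or if $g_j\le\psi$ throughout it, then $y=0$. If $g_{j-1}\ge\psi$ throughout it, then $y=\varphi_j$. For each $j$, the remaining case occurs only for $t$ in a set of length $O(\eps)$. The right side of \eqref{eq:step} is then at most $O(\eps^3)$, because $(\int y)^2\le\frac{\eps^3}{12}\int y'^2$. After averaging over $t$, this case contributes $O(n\eps^4/t_0)=o(1)$ in total. Letting $n\to\infty$ and then $t_0\to0$, we obtain
\[
E_q(\Lambda)-E_q(\Lambda-u)\le\liminf_{n\to\infty}\sum_j\chi_j\Big(\sqrt{q\overline W_j}\,a_j-s_j\Big)_+ .
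\]
Take the supremum over $u$ supported in $X$, and integrate against $dq/q^2$. Since
\[
\int_0^\infty\big(\sqrt{qW}\,a-s\big)_+\frac{dq}{q^2}=\frac{Wa^2}s,
\]
Fatou's lemma and \eqref{eq:sum} bound the result by $\frac4{27}\nu$. Now let $X$ increase to $(-\infty,1)$. \qed

\section{Functions of least cost}\label{sec:least}

In this section we describe a minimizer and prove Theorem~\ref{T-kappa}. Primes denote derivatives in $x$, and dots denote derivatives in $q$.

\subsection{An obstacle problem}

Call a convex function $\gamma\ge0$ a \emph{$q$-subsolution} if $\gamma''\ge\sqrt{q\gamma}$ as measures. For $\Lambda\in\A$, let $\lambda_q$ be the supremum of the $q$-subsolutions below $\Lambda$. It is nonincreasing in $q$, and $\lambda_0=\Lambda$. Put
\[
I_q=\{x:\lambda_q(x)<\Lambda(x)\},\qquad A_q=\int\big(\Lambda^{3/2}-\lambda_q^{3/2}\big)\,dx .
\]

We use Perron's method. Maxima and increasing limits of subsolutions are subsolutions, so $\lambda_q$ is one. Moreover,
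\begin{equation}\label{eq:leaf}
\lambda_q''=\sqrt{q\lambda_q}\quad\text{on }I_q .
\end{equation}
Indeed, on a short interval in $I_q$ we may replace $\lambda_q$ by the solution with the same endpoint values. By the maximum principle this does not decrease it, and the result is still a subsolution below $\Lambda$.

Multiplying $\lambda_q''\ge\sqrt{q\lambda_q}$ by $\lambda_q'$ and integrating from $-\infty$ gives $\lambda_q'^2\ge\frac43\sqrt q\,\lambda_q^{3/2}$. Hence
\begin{equation}\label{eq:growth}
\lambda_q(y)\ge q(y-x)^4/144\quad\text{whenever }x<y\text{ and }\lambda_q(x)>0 .
\end{equation}
So $\lambda_q$ vanishes near $-\infty$ for each $q>0$, and $\lambda_q(x)=0$ for each $x$ once $q$ is large. Finally, $\lambda_q(1-)=\Lambda(1-)$. To see this, let $0<a<\Lambda(1-)$. Then $a(x-y)_+^4/(1-y)^4$ is a $q$-subsolution below $\Lambda$ when $y$ is close to $1$.

\begin{lemma}\label{L-obstacle}
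Let $\Lambda\in\A$.
\begin{enumerate}
\item[(i)] $G_q(\Lambda)=\frac13\int_0^qp^{-1/2}A_p\,dp$, and $\cost(\Lambda)=\frac13\int_0^\infty q^{-3/2}A_q\,dq$.
\item[(ii)] Let $\eta$ be Lipschitz and zero near $-\infty$, with $\Lambda+\eta\in\A$. Assume that $\eta$ is zero near $1$ or that $\Lambda$ is Lipschitz. Then, for $q>0$,
\[
G_q(\Lambda+\eta)\le G_q(\Lambda)+E_q(\Lambda+\eta)-E_q(\Lambda)-\int\big(\lambda_q'\eta'+\sqrt{q\lambda_q}\,\eta\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $q>0$. If $I_q$ contains an interval ending at $1$, then $\lambda_q$ is Lipschitz by \eqref{eq:leaf}. So is $\Lambda$, as it is convex, lies above $\lambda_q$, and has the same limit at $1$. In every case, then, there are points $x_1\le1$ arbitrarily close to $1$ such that $\Lambda$ and $\lambda_q$ agree at $x_1$ and are Lipschitz on $(-\infty,x_1]$. If $\Lambda$ is Lipschitz we take $x_1=1$.

Let $\psi\le\Lambda$ be Lipschitz on $(-\infty,x_1]$ and agree with $\Lambda$ at $x_1$. The measure $\lambda_q''-\sqrt{q\lambda_q}$ is nonnegative and is carried by the set where $\lambda_q=\Lambda\ge\psi$. Integration by parts gives
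\begin{equation}\label{eq:vi}
\int_{-\infty}^{x_1}\Big(\lambda_q'(\psi-\lambda_q)'+\sqrt{q\lambda_q}\,(\psi-\lambda_q)\Big)\ge0 .
\end{equation}
As $E_q$ is convex, every test function has at least the energy of $\lambda_q$ on $(-\infty,x_1]$, once $x_1$ is close enough to $1$. Conversely, take the test functions that equal $\min(\Lambda,\lambda_q+t)$ up to $x_1$ and $\Lambda$ beyond it. As $t\to0$, their energies on $(-\infty,x_1]$ tend to that of $\lambda_q$. They therefore approach the supremum $G_q$ as $t\to0$ and $x_1\to1$.

For a fixed test function $\psi$, the difference $E_q(\Lambda)-E_q(\psi)$ is affine in $\sqrt q$. Its slope is $\frac23\int(\Lambda^{3/2}-\psi^{3/2})$, and its value at $q=0$ is at most $0$. So $G_q$ is convex in $\sqrt q$. The test functions just described show that $0\le G_q\le\frac23\sqrt qA_q$, and that $\frac23A_q$ is a subgradient wherever $G_q$ is finite. This proves the first formula in (i). The second follows by Tonelli's theorem.

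For (ii), write a test function for $\Lambda+\eta$ as $\psi+\eta$. Bound its energy below by the tangent to $E_q$ at $\lambda_q$, and use \eqref{eq:vi}.
\end{proof}

If $\lambda_q$ is locally Lipschitz in $q>0$ and tends to $\Lambda$ as $q\to0$, another application of Tonelli's theorem gives
\begin{equation}\label{eq:cost}
\cost(\Lambda)=\int_0^\infty\!\!\int\sqrt{\lambda_q/q}\,\big(-\dot\lambda_q\big)\,dx\,dq .
\end{equation}
By part (i), the same calculation with any such decreasing family of $q$-subsolutions below $\Lambda$ gives an upper bound on the cost. An important example is
\[
\gamma_y(x)=\begin{cases}(x-1+3y)_+^4/(16y^6)&\text{if }x\le1-y,\\(1-x)^{-2}&\text{if }x\ge1-y.\end{cases}
\]
This function is $C^1$, increases with $y$, and is a $q$-subsolution for $q=9/y^6$. For this $q$,
\[
\int\sqrt{\gamma_y/q}\;\partial_y\gamma_y\,dx=\int_0^{2y}\frac{s^5(2y-s)}{32y^7}\,ds=\frac2{21}.
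\]
Hence $\cost(\gamma_y)\le2y/21$. The cost is homogeneous of degree one, and $\gamma_{7/9}(0)=104976/117649$. Therefore
\begin{equation}\label{eq:trial}
\kappa\le\frac2{27}\cdot\frac{117649}{104976}<0.0831 .
\end{equation}

\subsection{The shape of a minimizer}

Replacing $\Lambda(x)$ by $a\Lambda(1-s(1-x))$ multiplies both $\cost(\Lambda)$ and $\|\Lambda\|$ by $as^{-3}$. It follows that $\cost(\Lambda)\ge\kappa\|\Lambda\|$ on $\A$, and that there is a minimizing sequence with $\Lambda_k(0)=1$ and $\|\Lambda_k\|\le2$. A subsequence converges locally uniformly to some $\Lambda\in\A$. If $\Lambda-u$ is a test function for $\Lambda$ and $t>0$, then $\Lambda_k-(u-t)_+$ is one for $\Lambda_k$ when $k$ is large. Hence $G_q(\Lambda)\le\liminf G_q(\Lambda_k)$, and Fatou's lemma shows that $\Lambda$ is a minimizer.

We fix this $\Lambda$ for the rest of the paper. Lemma~\ref{L-obstacle}(i) gives $\kappa=\cost(\Lambda)>0$, so $\|\Lambda\|=1$. Thus $(1-x)^{-3}$ touches the convex function $\Lambda$ from above at $0$, and
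\begin{equation}\label{eq:slope}
\Lambda(0)=1,\qquad\Lambda'(0)=3 .
\end{equation}
Let $x_*=\inf\{x:\Lambda(x)>0\}$, which for the moment may be $-\infty$. For $x_*<x<1$ let $Q(x)=\inf\{q:x\in I_q\}$. This is finite by \eqref{eq:growth}.

\begin{lemma}\label{L-shape}
The function $\Lambda$ is $C^1$, and
\begin{equation}\label{eq:EL}
\Lambda''=2\sqrt{Q\Lambda}\quad\text{on }(x_*,1)\setminus\{0\}.
\end{equation}
The function $Q$ is continuous. It decreases strictly from some $q_1\le\infty$ to $0$ on $(x_*,0]$, and it increases strictly from $0$ to $\infty$ on $[0,1)$. Also, $\lambda_q$ is locally Lipschitz in $q>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: every component of $I_q$ contains $0$.} Suppose that a component $J$ does not. For $0\le p\le q$, replace $\lambda_p$ by $\lambda_q$ on $J$. The result is a $p$-subsolution, because $\lambda_p\ge\lambda_q$ with equality at the ends of $J$, so that the new corners are convex. The case $p=0$ gives a function in $\A$ with value $1$ at $0$. For this function, $A_p$ is no larger than before when $p<q$, and it is strictly smaller when $p\ge q$. This contradicts minimality. Thus $I_q$ is empty or an interval containing $0$, and $Q$ is monotone on each side of $0$.

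\emph{Step 2: $Q(x)>0$ for $x\ne0$.} Since the cost is finite, $\lambda_q\to\Lambda$ as $q\to0$. If the claim fails, some interval on which $\Lambda\ge\frac12$ lies in $I_q$ for all $q>0$. By \eqref{eq:leaf}, $\Lambda$ is affine on it, and $(\Lambda-\lambda_q)''\le-\frac12\sqrt q$ there for small $q$. Then $A_q$ is at least a constant times $\sqrt q$, and the cost is infinite.

\emph{Step 3: the equation.} Let $\eta$ be as in Lemma~\ref{L-obstacle}(ii), with $\eta(0)=0$. Suppose that, near the support of $\eta$, we have $\lambda_\delta=\Lambda$ and $\Lambda+\eta$ is a $\delta$-subsolution. For $q\le\delta$, the function $\lambda_q+\eta$ is then a $q$-subsolution below $\Lambda+\eta$. So adding $\eta$ increases neither $A_q$ nor $G_q$ for these $q$. Minimality gives
\begin{equation}\label{eq:var}
\int_\delta^\infty\Big(E_q(\Lambda+\eta)-E_q(\Lambda)-\int\big(\lambda_q'\eta'+\sqrt{q\lambda_q}\,\eta\big)\Big)\frac{dq}{q^2}\ge0 .
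\end{equation}
Now let $\eta$ be smooth with compact support in $(x_*,1)\setminus\{0\}$. By Step 2 we can choose $\delta>0$ with $\lambda_{2\delta}=\Lambda$ near its support. Then \eqref{eq:var} applies to $t\eta$ for small $t$ of either sign, and so
\begin{equation}\label{eq:first}
\int_0^\infty\!\!\int\Big((\Lambda-\lambda_q)'\eta'+\big(\sqrt{q\Lambda}-\sqrt{q\lambda_q}\big)\eta\Big)dx\,\frac{dq}{q^2}=0 .
\end{equation}
The measure $(\Lambda-\lambda_q)''-\sqrt{q\Lambda}+\sqrt{q\lambda_q}$ equals $\Lambda''-\sqrt{q\Lambda}$ on $I_q$ and vanishes off its closure. At an endpoint of $I_q$, its atom lies between $0$ and the atom of $\Lambda''$. Integrating in $q$, we find that $2\sqrt{\Lambda/Q}\,dx$ is the sum of $\Lambda''/Q$ and a nonnegative atomic measure. Hence $\Lambda''$ has no singular part here, and \eqref{eq:EL} holds almost everywhere.

\emph{Step 4: $Q(1-)=\infty$.} Otherwise $\Lambda$, $\Lambda'$ and $\Lambda''$ are bounded near $1$, by \eqref{eq:EL}. Then \eqref{eq:first} also holds for smooth $\eta$ supported in $[\frac12,1]$ with $\eta(1)=1$. After integrating by parts and using \eqref{eq:EL}, we are left with
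\[
\int_0^\infty\big(\Lambda'(1)-\lambda_q'(1)\big)\frac{dq}{q^2}=0 .
\]
The integrand is nonpositive. It is negative for large $q$, since $\lambda_q(1)=\Lambda(1)$ while $\lambda_q\to0$ on $(-\infty,1)$. This is a contradiction.

\emph{Step 5: there is no corner at $x_*$.} Suppose that $x_*$ is finite and $p=\Lambda'(x_*+)>0$. Put $p_q=\lambda_q'(x_*+)$. Then $p_q\le p$, and $p_q=0$ for large $q$. Fix $\delta>0$ with $\lambda_\delta=\Lambda$ near $x_*$. Let $\eta(x)=tp\,(s-|x-x_*|)_+^2/s$, where $0<t\le\frac14$. On $|x-x_*|<s$ we have $(\Lambda+\eta)''\ge2tp/s$, so \eqref{eq:var} applies when $s$ is small. Dividing it by $s$ and letting $s\to0$ gives
\[
\int_\delta^\infty\Big(-tp(p-p_q)+\tfrac43t^2p^2\Big)\frac{dq}{q^2}\ge0 .
\]
This is false for small $t$. Together with \eqref{eq:slope} and Step 3, this shows that $\Lambda$ is $C^1$.

\emph{Step 6: dependence on $q$.} Let $0<q<p$. The difference $\lambda_q-\lambda_p$ is nonnegative, and it vanishes off $I_p$ and near $-\infty$. On $I_p$ its second derivative is at least $-(\sqrt p-\sqrt q)\sup_{I_p}\sqrt\Lambda$, and this supremum is finite by Step 4. So $\lambda_q$ is locally Lipschitz in $q$.

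If $Q$ were equal to a constant $q$ on an interval, continuity in $q$ would give both $\lambda_q=\Lambda$ and \eqref{eq:leaf} there, contradicting \eqref{eq:EL}. If $Q$ jumped at some $x\ne0$, then $x$ would be an endpoint of both $I_q$ and $I_p$ for some $q<p$. The functions $\lambda_q$ and $\lambda_p$ would both be tangent to $\Lambda$ at $x$, and \eqref{eq:leaf} would give $\lambda_p>\lambda_q$ nearby, which is impossible. Finally, \eqref{eq:EL} shows that $\Lambda$ is a $(4\inf Q)$-subsolution, so $\inf Q\ge4\inf Q$. Hence $\inf Q=0$. Every $I_q$ with $q>0$ is thus an open interval containing $0$, and $Q(x)\to0$ as $x\to0$.
\end{proof}

\subsection{The two phases}

Write $I_q=(l(q),r(q))$. By Lemma~\ref{L-shape}, $r$ increases continuously from $0$ to $1$. The function $l$ decreases continuously from $0$ to $x_*$ on $(0,q_1)$, and it equals $x_*$ from then on.

\paragraph{The first phase, $q<q_1$.}
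Here $\lambda_q$ solves \eqref{eq:leaf} and is tangent to $\Lambda$ at $l$ and at $r$. At both points $\Lambda''=2\lambda_q''>0$, where $\lambda_q''$ is taken from inside $I_q$.

The functions $l$ and $r$ are $C^1$. To see this, start a solution of \eqref{eq:leaf} tangent to $\Lambda$ at a variable point $l$, and regard the matching of value and slope at $r$ as two equations for $(l,r)$. Their Jacobian is triangular. One diagonal entry is $(\lambda_q''-\Lambda'')(r)\ne0$. The other is $Y(r)$, where $Y''=\frac12\sqrt{q/\lambda_q}\,Y$, $Y(l)=0$ and $Y'(l)=(\Lambda''-\lambda_q'')(l)>0$. Thus $Y(r)>0$, and the implicit function theorem applies.

Differentiating the tangency conditions at either endpoint $e\in\{l,r\}$ gives
\begin{equation}\label{eq:ends}
\dot\lambda_q(e)=0,\qquad\dot\lambda_q'(e)=\sqrt{q\Lambda(e)}\;\dot e .
\end{equation}
The quantity $H=\frac12\lambda_q'^2-\frac23\sqrt q\,\lambda_q^{3/2}$ is constant on $I_q$. Evaluating it at $e$ and using \eqref{eq:EL}, we get
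\begin{equation}\label{eq:H}
\dot H=q\,\frac d{dq}\Big(\frac{2\Lambda(e)^{3/2}}{3\sqrt q}\Big).
\end{equation}
This holds at both endpoints, so
\[
P=\frac{2}{3\sqrt q}\big(\Lambda(r)^{3/2}-\Lambda(l)^{3/2}\big)
\]
is a positive constant. If $q_1$ were infinite, we would have $\Lambda(r)=O(q^{1/3})$ as $q\to\infty$, whereas $\Lambda(r)\ge qr^4/144$ by \eqref{eq:growth}. Thus $q_1$ is finite. So is $x_*$, since \eqref{eq:growth} also gives $ql^4\le144$.

\paragraph{The second phase, $q\ge q_1$.}
Now $\lambda_q$ has value and slope zero at $x_*$. Hence $H=0$, and $\lambda_q=q(x-a)_+^4/144$ on $I_q$ for some $a$. Tangency at $r$ gives $q=\frac9{16}\Lambda'(r)^4/\Lambda(r)^3$. So \eqref{eq:EL} becomes $\Lambda''=\frac32\Lambda'^2/\Lambda$, which says that $\Lambda^{-1/2}$ is affine on $[r(q_1),1)$. As $Q$ is unbounded, this affine function vanishes at $1$. Therefore, for a constant $\alpha>0$,
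\[
\lambda_q=\alpha\gamma_y,\qquad\text{where }y=1-r(q)\text{ and }q=9\alpha/y^6 .
\]

\subsection{The optimal flow}

We now treat $q$ as time, and often write $t$ for it. Define
\[
\bar\rho=\sqrt{\lambda_q/q},\qquad\rho=\bar\rho\,\mathbf 1_{I_q},\qquad v=-\dot\lambda_q/q,\qquad b=v/\rho ,
\]
with $b=0$ where $\rho=0$. These functions of $(x,q)$ are nonnegative. The function $\bar\rho$ is continuous, and it is nonincreasing in time. The function $v$ vanishes off $I_q$. Up to scaling, $\rho$ and $b$ are the load and the building rate of Section~\ref{sec:gaps}. The function $V$ below plays the part of the odometer of a divisible sandpile \cite{LP}.

\begin{lemma}\label{L-flow}
Fix $0<t_0<t_1$. For $t\in[t_0,t_1]$ let $V=\int_{t_0}^tv\,dq$ and $B=\int_{t_0}^tb\,dq$.
\begin{enumerate}
\item[(i)] $\rho(\cdot,t)+B(\cdot,t)=\rho(\cdot,t_0)+V''(\cdot,t)$ as distributions.
\item[(ii)] The functions $v(\cdot,t)$ are uniformly bounded and uniformly Lipschitz, and $r$ is Lipschitz on $[t_0,t_1]$.
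\item[(iii)] $\rho+B$ is bounded, and it is at least $t_1^{-1/2}$ when $r(t_0)<x<r(t)$.
\item[(iv)] $\int\rho(x,q)\,dx$ increases to $\kappa$ as $q$ decreases to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\ne q_1$. Where $\rho>0$ we have $\lambda_q=q\rho^2$ and $\lambda_q''=q\rho$. Differentiating in $q$ gives $b=-\rho/q-2\dot\rho$ and $v''=-\rho/q-\dot\rho$. Hence
\begin{equation}\label{eq:flow}
\dot\rho=v''-b,\qquad v''\ge-\rho/(2q).
\end{equation}
At an endpoint $e$ where $\rho$ jumps, \eqref{eq:ends} holds in either phase and says that $v=0$ and $v'=-\rho\,\dot e$. At the left end of the support in the second phase, $\rho$, $v$ and $v'$ all vanish. So \eqref{eq:flow} holds in the sense of distributions on the whole line. Integrating in time, and using continuity across $q_1$, gives (i).

The functions $v(\cdot,t)$ are supported in a fixed compact interval, and their second derivatives are bounded below. So they are uniformly bounded and uniformly Lipschitz. Since $\rho\ge t_1^{-1/2}$ just inside $r$, it follows that $\dot r$ is bounded. This proves (ii).

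Since $b=-2q^{-1/2}\partial_q\sqrt{\lambda_q}$, the value of $B$ lies between $2(\sqrt{\lambda_{t_0}}-\sqrt{\lambda_t})/\sqrt t$ and $2(\sqrt{\lambda_{t_0}}-\sqrt{\lambda_t})/\sqrt{t_0}$. To the right of $r(t_0)$ we have $\lambda_{t_0}=\Lambda\ge1$, and (iii) follows.

By \eqref{eq:flow}, $\int\rho$ is nonincreasing in $q$, and $\int\lambda_q\dot\rho=\int(\lambda_q''v-\lambda_qb)=0$. So the derivative of $\int\lambda_q\rho$ is $\int\rho\dot\lambda_q$. In the second phase $\int\lambda_q\rho=2\alpha y/21$, which tends to $0$. Thus \eqref{eq:cost} gives $\kappa=\lim_{q\to0}\int\lambda_q\rho=\lim_{q\to0}\int\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{T-kappa}}

In the first phase $P=\int\lambda_q'\rho\,dx$. Letting $q\to0$ and using \eqref{eq:slope}, we get $P=3\kappa$. Put
\[
\beta=\frac{2\Lambda(l)^{3/2}}{3P\sqrt q},\qquad z=\frac H{Pq}.
\]
By \eqref{eq:H}, $\dot H=Pq\dot\beta<0$. As $q\to q_1$, both $H$ and $\beta$ tend to $0$. As $q\to0$, $H$ tends to $\frac92$. So $z$ decreases from $\infty$ to $0$ during this phase, and
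\[
\lim_{q\to0}\frac{\beta^2}z=\lim_{q\to0}\frac{4\Lambda(l)^3}{9PH}=\frac8{243\kappa}.
\]

We next derive \eqref{eq:ode}. Parametrize $I_q$ by $s\in(0,1)$ through $\frac23\lambda_q^{3/2}=P\sqrt q\,(\beta+s)$. Then $\lambda_q'^2=2Pq(z+\beta+s)$, and $dx$ is proportional to $(\beta+s)^{-1/3}(z+\beta+s)^{-1/2}ds$. So the number $m$ in \eqref{eq:ode} is the mean of $(\beta+s)/(z+\beta+s)$ over $I_q$. Differentiating the definition of $H$ in $q$ gives
\[
\Big(\frac{\dot\lambda_q}{\lambda_q'}\Big)'=\frac{\dot H+P(\beta+s)/2}{2Pq(z+\beta+s)}.
\]
By \eqref{eq:ends}, the integral of this over $I_q$ is zero. That is, $\dot H(1-m)/z+Pm/2=0$. Hence
\[
q\dot\beta=-\frac{zm}{2(1-m)},\qquad q\dot z=q\dot\beta-z=-\frac{z(2-m)}{2(1-m)},
\]
and $\beta$, as a function of $z$, solves \eqref{eq:ode}.

For uniqueness, take any positive solution with $\beta(0+)=0$. Since $0<m<1$, we have $u=\beta/z\le1$. A change of variable gives
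\[
1-m=\int_u^{u+1/z}s^{-1/3}(1+s)^{-3/2}\,ds\bigg/\int_u^{u+1/z}s^{-1/3}(1+s)^{-1/2}\,ds .
\]
This is $O(z^{1/6})$ as $z\to0$, so $u\to1$. For $\frac12\le u\le1$ its derivative in $u$ is also $O(z^{1/6})$. The right side of \eqref{eq:ode} is therefore Lipschitz in $\beta$ there, with the integrable constant $O(z^{-5/6})$. Gronwall's inequality gives uniqueness. Thus $K$ is well defined and $\kappa=8/(243K)$.

The upper bound on $\kappa$ is \eqref{eq:trial}. For the lower bound, write $\Phi=\Phi_{(-\infty,1)}$ and $h=\lambda_q/\lambda_q'$. Where $\rho>0$ we have $h'=1-h^2/\rho$. Integration by parts gives, for $q\ne q_1$,
\[
-\frac d{dq}\Phi(\lambda_q)=\int\Big(9h^2-\frac{6h^4}\rho\Big)\big(-\dot\lambda_q\big)\,dx\le\frac{27}8\int\rho\,\big(-\dot\lambda_q\big)\,dx .
\]
The function $\Phi(\lambda_q)$ is continuous for $q\ge0$, because $h\le x-x_*$. It equals $9\alpha y/28$ in the second phase, and so tends to $0$. By \eqref{eq:cost}, $\Phi(\Lambda)\le\frac{27}8\kappa$. On the other hand, $\Phi_{[0,1)}(\Lambda)\ge\frac14$ by \eqref{eq:jensen}. To the left of $0$ we have $\Lambda'\le3$, so $\Phi_{(-\infty,0]}(\Lambda)\ge\frac1{27}\int_{-\infty}^0\Lambda^3\Lambda'=\frac1{108}$. Hence $\kappa\ge\frac8{27}\cdot\frac7{27}=\frac{56}{729}$. \qed

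\section{The construction}\label{sec:build}

We now turn the flow of Lemma~\ref{L-flow} into stacks of ordinary blocks. It is convenient to stretch the $x$-axis so that blocks have length $3$. All forces will act at integer points. We write $\Delta a(i)=a(i+1)-2a(i)+a(i-1)$. Any finitely supported vector with total and moment zero equals $\Delta a$ for some $a$ that vanishes at and beyond the ends of its support.

\subsection{Walls and adapters}

\emph{Zone} $k$ is the pair of points $\{2k,2k+1\}$. A \emph{link} on zones $k$ and $k+1$ is a block over $[2k,2k+3]$, and its \emph{inner points} are $2k+1$ and $2k+2$. A \emph{post} on zone $k$ is a block over $[2k-1,2k+2]$. Two blocks of one level that use different zones overlap only if they are posts on adjacent zones.

A \emph{row} on an interval $J$ of zones consists of all the links in $J$ with $k$ of a given parity, together with posts on any end zones left uncovered. If $J$ has exactly two zones, we allow only the single link. Consecutive links are a third of a block apart, as in Section~\ref{sec:gaps}. We record weights in a vector $\omega$, putting $\frac14$ on each point of a link and $\frac12$ on each point of the zone of a post.

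A \emph{load} is a nonnegative vector of upward forces. A structure \emph{turns $y$ into $y'$} if all its blocks can be in equilibrium while it receives the load $y$ from below and applies the load $y'$ above. Let $y$ be a load on $J$, and let $a$ be supported on the inner points of a row on $J$. Then the row turns $y$ into $y+\Delta a-\omega$, provided that this vector is nonnegative. Indeed, $\Delta a$ has total and moment zero on each link.

\begin{lemma}[Walls]\label{L-wall}
Let $J$ have at least three zones, and let $a$ vanish at and beyond the extreme points of $J$. Let $y$ be a load on $J$ such that, at each point $i$ of $J$,
\[
\min\big(y(i),\,y(i)+\Delta a(i)\big)\ge\frac{|a(i)|}{2T}+\frac{|a(i+1)-a(i-1)|}{4T}+T+1 .
\]
Then $2T+1$ rows on $J$ of alternating parity turn $y$ into $y+\Delta a-\omega$, where $\omega$ is their total weight vector.
\end{lemma}

\begin{proof}
Every point of $J$ other than the two extreme ones is an inner point for exactly one parity. Let each row use $a/T$ on its inner points, except that the first and last rows use $a/(2T)$. These vectors add up to $a$. After $k\le2T$ rows their sum is $\frac{2k-1}{4T}a\pm\frac1{4T}\sigma a$, where $\sigma(i)=1$ for $i\equiv1,2\pmod4$ and $\sigma(i)=-1$ otherwise. We have
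\[
|\Delta(\sigma a)(i)|\le2|a(i)|+|a(i+1)-a(i-1)|
\]
and $\omega\le T+1$. So all the loads that occur are nonnegative.
\end{proof}

\begin{lemma}[Adapters]\label{L-adapter}
Let $J$ and $J'$ be subintervals of an interval $Z$ of at least three zones, and let $\delta>0$. There is a pile of rows within $Z$, with weight vector $\omega$, that has the following property for all large $Y$. If $y$ on $J$ and $y'$ on $J'$ have entries in $[\delta Y,Y]$, and $y-y'-\omega$ has total and moment zero, then the pile turns $y$ into $y'$.
\end{lemma}

\begin{proof}
A load can be extended by one zone to the right with a row that links its last zone to the new one. On that link use $\Delta a=(3s,-5s,s,s)$, where $s$ is a tenth of the smallest entry of the load. Extension to the left is symmetric. In this way a fixed pile turns $y$ into a load $z$ on $Z$ with entries in $[\delta'Y,CY]$, where $\delta'>0$ and $C$ depend only on $\delta$ and $Z$.

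Run the same procedure downward from $y'$, adding the weights instead of subtracting them. This gives a similar load $z'$ on $Z$ and a fixed pile that turns $z'$ into $y'$. Between the two piles put a wall of $2T+1$ rows, with weight vector $\omega_0$. Then $z'+\omega_0-z=\Delta a$ with $|a|=O(Y+T)$. Lemma~\ref{L-wall} applies if $T$ is a large constant and $Y$ is large.
\end{proof}

\subsection{Columns and rounds}

Let $\ell\ge6$ with $\ell\equiv2\pmod4$. Divide the points into consecutive \emph{cells} of $\ell$ points, each consisting of an odd number of zones. For an integer $T$ and a large real parameter $R$, put
\[
h=\ell/R,\qquad M=\ell R^2/4,\qquad\tau=2T/R^2 .
\]
A \emph{column} of \emph{density} $\mu_j$ is a load of total $M\mu_j$, split equally between the two points of the central zone of cell $j$. A \emph{state} $\mu$ consists of columns in an interval of cells, which we call \emph{live}.

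\begin{lemma}[Rounds]\label{L-round}
Given $\delta,\Gamma,\eps'>0$, there are $\ell$, $T$ and $\xi>0$ such that the following holds for all large $R$. Let $S$ be a set of live cells whose maximal intervals have at least three cells each. There are a structure and a vector $L$, independent of $\mu$ and $f$ below, such that $|L_j-\tau\mathbf 1_S(j)|\le\eps'\tau$ and the structure turns the state $\mu$ into
\[
\mu'=\mu+h^{-2}\Delta f-L .
\]
This holds whenever $f_j=0$ unless $j-1,j,j+1\in S$, and every live $j$ satisfies
\[
2\delta\le\mu_j\le\Gamma,\qquad0\le f_j\le\tau(\mu_j-\delta),\qquad|f_{j+1}-f_j|\le\xi\tau .
\]
\end{lemma}

\begin{proof}
In each cell of $S$ place an adapter from the central zone to the whole cell. Over each maximal interval of $S$ build a wall of $2T+1$ rows. Above the wall place, in each cell, an adapter back to the central zone. The adapters depend only on $\ell$, $\delta$ and $\Gamma$. Their copies in neighboring cells do not overlap, since a row on an odd number of zones never has posts at both ends. Continue the columns outside $S$ to the same height with posts.

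For $j\notin S$, let $ML_j$ be the number of these posts. For $j\in S$, first charge to $ML_j$ the weight $(2T+1)/4$ at each point of cell $j$. What remains is the weight of the adapters, and an excess of $O(T)$ at each end of each wall. Split each such weight between the column of its own cell and a neighboring column in $S$, keeping its total and moment. The coefficients needed have absolute value at most $\frac32$. As $M\tau=\ell T/2$, in both cases
\[
|L_j-\tau\mathbf 1_S(j)|\le(C/\ell+C'/T)\,\tau ,
\]
where $C$ is absolute and $C'$ does not depend on $T$. Choose $\ell$ and then $T$ so that this is at most $\eps'\tau$.

Let $U_j$ be the uniform load of total $1$ on cell $j$. We ask the lower adapter in cell $j$ to produce $M\mu_jU_j$ less its weight vector. We supply the upper one with $M\mu'_jU_j$ plus its weight vector. Since $|\mu'_j-\mu_j|\le4\xi T/\ell^2+o(1)$, Lemma~\ref{L-adapter} allows this if $\xi$ is small. With $w=Mh^{-2}f$, and with $\omega$ the weight vector of everything over $S$, the walls then need
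\[
\Delta a=\sum_jw_j(U_{j-1}-2U_j+U_{j+1})+\Big(\omega-\sum_{j\in S}ML_jU_j\Big).
\]
The second term is a sum of bounded local pieces with total and moment zero. It contributes $O(1)$ to $a$ as $R\to\infty$. On cell $j$, the first term contributes $\ell$ times a weighted average of $w_{j-1}$, $w_j$ and $w_{j+1}$. So on that cell
\[
a=\tfrac14R^4f_j+O(\xi TR^2)+O(1).
\]
The right side of the condition in Lemma~\ref{L-wall} is therefore at most $\frac14R^2(\mu_j-\delta+O(\xi))+O(1)$. Its left side is $\frac14R^2\min(\mu_j,\mu_j')+O(1)$. The condition holds if $\xi$ is small and $R$ is large.
\end{proof}

We also need to create new columns. Let $J$ be the last live cell. A \emph{birth} of size $\zeta$ adds $(\zeta,-2\zeta,\zeta)$ to $(\mu_{J-1},\mu_J,\mu_{J+1})$ and makes cell $J+1$ live.

Suppose that the live densities lie in $[2\delta,\Gamma]$ both before and after the birth. By Lemma~\ref{L-adapter} we can spread the last two columns over their cells, pass from two cells to three, and collect the load into three columns. The other columns continue with posts. Charge the weight of the adapters to the three columns, keeping its total and moment. The structure has bounded height, so it performs the birth with an error of $O(R^{-2})$ in each density. These errors do not depend on $\mu$.

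\subsection{Proof of Theorem~\ref{T-lower}}

Fix $0<t_0<t_1$ and $1<\theta<2$. We shall follow the flow from time $t_0$ to time $t_1$, with the loads multiplied by $\theta^2$ to leave some slack. Put
\[
\zeta=\frac{\theta^2-\theta}{6\sqrt{t_1}},\qquad\delta=\frac\zeta5,\qquad\eps=\frac\delta{3(t_1-t_0)},\qquad k=\Big\lceil\frac{4\sup v}{\delta\eps}\Big\rceil,\qquad\Gamma=4\sup(\rho+B)+5\zeta ,
\]
where the suprema are over times in $[t_0,t_1]$. Take $\ell$, $T$ and $\xi$ from Lemma~\ref{L-round} with $\eps'=1/k$, and let $R\to\infty$. Write $x_j=jh$. Let $\av\varphi_j$ be the average of a function $\varphi$ with the weight $(h-|x-x_j|)_+$. Then $h^{-2}$ times the second difference of the sequence $V(x_j,t)$ is $\av{V''}_j$.

\paragraph{The schedule.}
At the start, the live cells run from the last $j$ with $x_j\le x_*$ to the first $j$ with $x_j\ge r(t_0)$. The table ends just after the last of their columns. It supplies the densities $\mu_j=\theta^2\av{\rho(\cdot,t_0)}_j+3\zeta$.

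Divide $[t_0,t_1]$ into \emph{cycles} of length $\tau/\eps$, ignoring a shorter remainder. There are at most $\delta/(3\tau)$ cycles. Before a cycle $[t,t']$, perform a birth of size $\zeta$ if the last live cell $J$ has $x_J<r(t')$. One birth suffices, since $r(t')-r(t)=o(h)$. There are $O(R)$ births in all, so their errors add up to $o(1)$. For the cycle itself define
\[
F(x)=\theta^2\int_t^{t'}v(x,q)\,dq,\qquad p(x)=\theta\bar\rho(x,t)+\delta,\qquad u=F/p\le k\tau .
\]
Perform $k$ rounds. Round $s$ uses the values at the points $x_j$ of
\[
f=p\cdot\min\big(\tau,\,(u-(s-1)\tau)_+\big),
\]
and its set $S$ consists of the cells with $f_j>0$ and their neighbors. All of these cells are live. The $k$ functions $f$ add up to $F$.

By Lemma~\ref{L-flow}(ii), the functions $u/\tau$ and $f/\tau$ are uniformly equicontinuous. Hence $|f_{j+1}-f_j|=o(\tau)$, and the densities change by $o(1)$ during the rounds of a cycle.

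\paragraph{Feasibility.}
We show that the states prescribed by this schedule satisfy the hypotheses of every round and birth. During a cycle, cell $j$ belongs to $S$ in at most $u(x_j)/\tau+2$ rounds. Its losses $L_j$ in that cycle therefore add up to between $-\tau$ and $u(x_j)+3\tau$. As $\bar\rho$ is nonincreasing in time, $u\le\theta\int_t^{t'}b\,dq$. Also $u(x_j)=\av u_j+o(\tau)$. So the total loss of column $j$ up to time $t$ lies between $-\delta-o(1)$ and $\theta\av B_j+\delta+o(1)$.

Let $e_j$ be the sum of the changes made by births in column $j$, plus $3\zeta$ if the column was live at the start. By Lemma~\ref{L-flow}(i), the density between cycles is $\theta^2\av{\rho+B}_j+e_j$ minus the total loss. Hence
\[
\mu_j\ge\theta\av\rho_j+\Big((\theta^2-\theta)\av{\rho+B}_j+e_j\Big)-\delta-o(1).
\]
We claim that the term in parentheses is at least $\zeta$. For an original column $e_j\ge\zeta$, and for the most recently born column $e_j=\zeta$. Any other new column has $e_j\ge-\zeta$, $x_{j-1}\ge r(t_0)$ and $x_j\le r(t)+o(h)$. For such a column Lemma~\ref{L-flow}(iii) gives $\av{\rho+B}_j\ge1/(3\sqrt{t_1})$, and the claim follows. Also $e_j\le4\zeta$ for all $j$. Therefore, throughout the cycle that starts at $t$,
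\[
\theta\av{\rho(\cdot,t)}_j+3\delta\le\mu_j\le\Gamma .
\]

It remains to check that $f_j\le\tau(\mu_j-\delta)$. If $[x_{j-1},x_{j+1}]\subset I_t$, then $\av\rho_j=\bar\rho(x_j,t)+o(1)$, so $f_j\le\tau p(x_j)\le\tau(\mu_j-\delta)$. Otherwise, by the continuity of $l$ and $r$, the point $x_j$ is within $o(1)$ of the complement of $I_q$ for every $q\in[t,t']$. Then $f_j\le F(x_j)=o(\tau)$ by Lemma~\ref{L-flow}(ii), which is enough.

\paragraph{Finishing the stack.}
The loads left at the top must be balanced by whole blocks. Perform one more round, with $S$ the set of all live cells and with $w=Mh^{-2}f$ taking values in $[0,1)$. Such an $f$ is $o(\tau)$, so the round is feasible. Choosing the $w_j$ from right to left, we can make $M\mu_j$ an integer in every column except the two leftmost. We make these two integers as well by adding less than $1$ to each of their initial loads. This affects neither the losses nor the estimates above. Now put a tower of $M\mu_j$ posts on each column.

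The result is a balanced stack. Its number of blocks equals the total force from the table, which by Lemma~\ref{L-flow}(iv) is at most
\[
\tfrac14R^3\big(\theta^2\kappa+3\zeta(1-x_*)+o(1)\big).
\]
Its overhang, measured in block lengths, is at least $\frac13R\,(r(t_1)-r(t_0)-o(1))$. This holds for every large real $R$, and $D$ is nondecreasing. Hence
\[
\limsup_{n\to\infty}\frac n{D(n)^3}\le\frac{27}4\cdot\frac{\theta^2\kappa+3\zeta(1-x_*)}{(r(t_1)-r(t_0))^3}.
\]
Let $\theta\to1$, so that $\zeta\to0$, and then let $t_0\to0$ and $t_1\to\infty$. This proves Theorem~\ref{T-lower} and completes the proof of Theorem~\ref{T-main}. \qed

\section{Concluding remarks and open problems}\label{sec:concl}

The upper bounds use the balance of the stack only through Lemma~\ref{L-work}. That lemma remains true if the blocks have different heights. It also holds for the \emph{loaded stacks} of \cite{PZ}, with $n$ the total weight, because point weights only add nonnegative terms in its proof. Our construction uses neither freedom, so both variants have the same constant $c$.

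The two phases of Section~\ref{sec:least} describe the shape of our stacks. In the first phase the load spreads from the edge of the table in both directions. In the second it has a parabolic profile that travels to the right and shrinks, with its rear moving three times as fast as its front. The load is used up just as the rear catches the front.

Our proof gives no rate of convergence, and the construction becomes efficient only for very large $n$. What is the order of $D(n)-cn^{1/3}$? Is $D(n)\le cn^{1/3}$ for every $n$? We also do not know whether $K$ has a closed form. Finally, our arguments assume vertical forces, so they leave open the three-dimensional question with non-vertical forces raised in \cite{PPTWZ}.

\begin{thebibliography}{9}

\bibitem{A79} S. Ainley, Finely balanced, \emph{Math. Gazette} 63 (1979), 272.

\bibitem{C23} J. G. Coffin, Problem 3009, \emph{Amer. Math. Monthly} 30 (1923), 76.

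\bibitem{FPR} L. Florescu, Y. Peres and M. Z. R\'acz, Optimal control for diffusions on graphs, arXiv:1703.09892.

\bibitem{GS} S. Gmeiner and A. S. Schulz, Block stacking, airplane refueling, and robust appointment scheduling, arXiv:2602.11366.

\bibitem{H05} J. F. Hall, Fun with stacking blocks, \emph{Amer. J. Phys.} 73 (2005), 1107--1116.

\bibitem{LP} L. Levine and Y. Peres, Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile, \emph{Potential Anal.} 30 (2009), 1--27.

\bibitem{PPTWZ} M. Paterson, Y. Peres, M. Thorup, P. Winkler and U. Zwick, Maximum overhang, \emph{Amer. Math. Monthly} 116 (2009), 763--787; arXiv:0707.0093.

\bibitem{PZ} M. Paterson and U. Zwick, Overhang, \emph{Amer. Math. Monthly} 116 (2009), 19--44; arXiv:0710.2357.

\bibitem{ZZC} A. Zha, Q. Zhuang and Q. Chang, Exact spinal optima and numerical bounds for the single-root maximum overhang problem, arXiv:2611.37113.

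\end{thebibliography}

\end{document}
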